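\documentclass[11pt]{article}

\usepackage{times,latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qed}{\nolinebreak\hspace{\stretch{1}}$\Box$}

\begin{document}

\title{A short proof of norm convergence for continuous-time polynomial multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\parindent 0pt

\begin{abstract}
We give a short, self-contained proof of Austin's theorem that polynomial multiple ergodic averages in a probability-preserving $\bbR^D$-action converge in $L^2$. Doubling the time variable reduces the theorem to a statement about scalars: all invariant means agree on a polynomial correlation sequence. This follows by ordinary PET induction from one identity in Hilbert space. The proof uses no characteristic factors, no decomposition into structured and uniform parts and no metastability, and it needs no earlier ergodic theorem. It also gives the abelian case of Walsh's theorem in discrete time.
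\end{abstract}

\parskip 7pt

\section{Introduction}

Let $T_1,\ldots,T_k$ be commuting invertible transformations that preserve a probability measure, and let $p_1,\ldots,p_k$ be integer polynomials. The question of whether the averages
\[\frac{1}{N}\sum_{n=1}^N (f_1\circ T_1^{p_1(n)})\cdots(f_k\circ T_k^{p_k(n)})\]
converge in norm grew out of Furstenberg's work on Szemer\'edi's Theorem~\cite{Fur77}. It was answered for a single transformation in~\cite{HK05,Zie07,HK05poly,Lei05}, for linear polynomials by Tao~\cite{Tao08} (see also~\cite{Aus10,Hos09}), and in general by Walsh~\cite{Wal12}, who allows the transformations to generate a nilpotent group.

In continuous time, a single flow was treated by Potts~\cite{Pot11} and by Bergelson, Leibman and Moreira~\cite{BLM12}. The result for $\bbR^D$-actions is due to Austin~\cite{Aus12}, and slightly predates Walsh's work.

\begin{thm}\label{thm:main}
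Let $\tau:\bbR^D\curvearrowright(X,\mu)$ be a jointly measurable probability-preserving action, let $p_1,\ldots,p_k:\bbR\to\bbR^D$ be polynomial maps, and let $f_1,\ldots,f_k\in L^\infty(\mu)$. Then the averages
\[A_I:=\frac{1}{|I|}\int_I\ \prod_{i=1}^k f_i\circ\tau^{p_i(t)}\dd t\]
over bounded intervals $I\subset\bbR$ converge in $L^2(\mu)$ as $|I|\to\infty$.
\end{thm}

The main theorem of~\cite{Aus12} is the case $I=[0,T]$. Its proof combines a fractional-power change of time with sated extensions and Furstenberg self-joinings. Theorem~\ref{thm:main} can also be obtained from Walsh's method, either by transferring the discrete result as in~\cite{BLM12} or directly, as in Zorin-Kranich~\cite{ZK16}. Our purpose is to give a simpler proof than either route provides.

The idea is as follows. Given a bounded sequence $u(n)$ in a Hilbert space, each invariant mean $\M$ assigns to it a weak average $v_\M$, and
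\[\langle u(n),v_\M\rangle=\M_h\langle u(n),u(n+h)\rangle.\]
When $u(n)$ is a product of polynomial translates of functions, the right-hand side is a correlation sequence, on a larger system, whose polynomials come earlier in Bergelson's PET ordering~\cite{Ber87}. By induction, all invariant means $\M'$ give it the same value. Thus $\langle v_{\M'},v_\M\rangle=\|v_\M\|^2$ for every pair $\M,\M'$, which forces $v_\M=v_{\M'}$. This gives weak convergence, and weak convergence with two time variables gives norm convergence with one.

Section~\ref{sec:reform} states the scalar result and deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:induction} proves the scalar result. Beyond basic integration theory, we use only the Riesz representation theorem for Hilbert spaces and limits along an ultrafilter.

The closest earlier arguments are Walsh's proof and its reworkings by Tao~\cite{Tao12}, using nonstandard analysis, and by Austin~\cite{Aus15}, using couplings. Liu~\cite[Lemma 3.1]{Liu26} has recently given an operator form of their inductive step. Two of our ingredients come from this line of work. Shifting the variable inside a long average, so as to reach a simpler family of polynomials, is the mechanism behind Walsh's reducible functions. Treating all shifts at once, by letting a group of sequences act on a larger space, is an idea from~\cite{Aus15}. In addition, the passage from sums to integrals is the `additive method' of~\cite{BLM12}, and correlations in two variables have been used before to prove norm convergence in one, for instance in~\cite{FH18}.

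What appears to be new is the criterion in Lemma~\ref{lem:hilbert}, together with the observation that it lets a purely scalar statement carry the induction. The proofs in~\cite{Wal12,Tao12,Aus15} all split one function into a structured part and a remainder, prove an inverse result to dispose of the remainder, and treat the structured part by induction. They also rely on Walsh's theorem that his reduction of polynomial families terminates. Beyond this, \cite{Wal12} needs uniform metastability bounds, \cite{Tao12} needs their nonstandard counterpart, and~\cite{Aus15} needs a theorem on extending actions from subgroups. Here the splitting, the inverse result and this further apparatus are all absent, and termination comes from the usual count of leading terms.

\section{Reducing to a scalar question}\label{sec:reform}

From now on functions and Hilbert spaces are real. By multilinearity this loses nothing in Theorem~\ref{thm:main}. The form of convergence that suits the induction goes back to Lorentz~\cite{Lor48}.

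\begin{dfn}[Invariant mean; almost convergence]
An \textbf{invariant mean} on $\bbZ^r$ is a positive, translation-invariant linear functional $\M$ on $\ell^\infty(\bbZ^r)$ with $\M(1)=1$. We also write $\M_n a(n)$ for $\M(a)$. A bounded sequence $a:\bbZ^r\to\bbR$ is \textbf{almost convergent} if $\M(a)$ is the same for all invariant means $\M$.
\end{dfn}

\begin{lem}\label{lem:boxes}
If $a$ is almost convergent, then its averages over boxes in $\bbZ^r$ converge as the shortest side of the box tends to infinity.
\end{lem}

\textbf{Proof}\quad Fix a non-principal ultrafilter $\omega$ on the positive integers. Any sequence of boxes $B_N$ whose shortest sides tend to infinity defines an invariant mean
\[b\mapsto\lim_{N\to\omega}\frac{1}{|B_N|}\sum_{n\in B_N}b(n).\]
If the conclusion failed, the averages of $a$ would have different limits along two such sequences, and the two resulting means would disagree on $a$. \qed

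Averaging measures with respect to a mean can destroy countable additivity, so we work with systems that are not required to have it. The acting group is arbitrary abelian and carries no topology.

\begin{dfn}[System; polynomial; correlation sequence]
Let $G$ be an abelian group. A \textbf{$G$-system} $(X,\A,\mu,\tau)$ consists of a set $X$, an algebra $\A$ of bounded functions on $X$ containing the constants, a positive linear functional $\mu$ on $\A$ with $\mu(1)=1$, and an action $\tau$ of $G$ on $X$ such that
\[f\circ\tau^g\in\A\quad\hbox{and}\quad\mu(f\circ\tau^g)=\mu(f)\qquad\hbox{for all }f\in\A,\ g\in G.\]

A \textbf{polynomial over $G$} in the variables $n=(n_1,\ldots,n_r)$ is a formal finite sum $p(n)=\sum_\alpha n^\alpha g_\alpha$, where $\alpha$ runs over multi-indices and $g_\alpha\in G$. It may be evaluated at any $n\in\bbZ^r$.

A \textbf{correlation sequence} for a family $P=(p_1,\ldots,p_k)$ of such polynomials is a sequence of the form
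\[c(n)=\mu\Big(\prod_{i=1}^k f_i\circ\tau^{p_i(n)}\Big),\qquad n\in\bbZ^r,\]
for some $G$-system and some $f_1,\ldots,f_k\in\A$. Constant and repeated polynomials are allowed.
\end{dfn}

Positivity gives $|\mu(f)|\leq\sup|f|$, so correlation sequences are bounded.

\begin{thm}\label{thm:scalar}
Every correlation sequence is almost convergent.
\end{thm}

\textbf{Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:scalar}}\quad Choose bounded representatives of the $f_i$. Rounding the endpoints of $I$ changes $A_I$ by $O(1/|I|)$ in norm, so it is enough to consider half-open intervals $I,J$ with integer endpoints. By joint measurability,
\[c(s,t):=\int_X\prod_{i=1}^k(f_i\circ\tau^{p_i(s)})(f_i\circ\tau^{p_i(t)})\dd\mu\]
is a bounded measurable function on $\bbR^2$, and Fubini's Theorem gives
\[\langle A_I,A_J\rangle=\int_0^1\!\!\int_0^1\Big(\frac{1}{|I||J|}\sum_{m\in I\cap\bbZ}\ \sum_{n\in J\cap\bbZ}c(m+s,n+t)\Big)\dd s\dd t.\]
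For fixed $s$ and $t$, the map $(m,n)\mapsto c(m+s,n+t)$ is a correlation sequence on $\bbZ^2$: take $G=\bbR^D$, the algebra of bounded measurable functions on $X$, and the $2k$ polynomials $p_i(m+s)$ and $p_i(n+t)$. By Theorem~\ref{thm:scalar} and Lemma~\ref{lem:boxes}, the integrand converges at every $(s,t)$ as $|I|,|J|\to\infty$. Let $L$ be the integral of its limit. Bounded convergence, applied along any sequence of such pairs of intervals, shows that $\langle A_I,A_J\rangle\to L$. Hence
\[\|A_I-A_J\|_2^2=\langle A_I,A_I\rangle-2\langle A_I,A_J\rangle+\langle A_J,A_J\rangle\to L-2L+L=0\]
as $|I|,|J|\to\infty$, so the averages are Cauchy in $L^2(\mu)$. \qed

\section{The induction}\label{sec:induction}

The number $r$ of variables is fixed throughout this section.

\subsection{A criterion in Hilbert space}

\begin{lem}\label{lem:hilbert}
Let $u:\bbZ^r\to\frH$ be a bounded sequence in a Hilbert space. Suppose that for every invariant mean $\M$ the sequence
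\[c_\M(n):=\M_h\langle u(n),u(n+h)\rangle\]
is almost convergent. Then $n\mapsto\langle f,u(n)\rangle$ is almost convergent for every $f\in\frH$.
\end{lem}

\textbf{Proof}\quad For each $\M$, the Riesz representation theorem gives $v_\M\in\frH$ such that
\[\langle f,v_\M\rangle=\M_h\langle f,u(h)\rangle\qquad\hbox{for all }f\in\frH.\]
We must show that $v_\M$ does not depend on $\M$. For fixed $n$, the invariance of $\M$ gives
\[c_\M(n)=\M_h\langle u(n),u(h)\rangle=\langle u(n),v_\M\rangle.\]
If $\M'$ is another invariant mean, then the hypothesis $\M'(c_\M)=\M(c_\M)$ therefore reads
\[\langle v_{\M'},v_\M\rangle=\|v_\M\|^2.\]
Exchanging $\M$ and $\M'$ shows that this inner product also equals $\|v_{\M'}\|^2$. Hence $\|v_\M-v_{\M'}\|^2=0$. \qed

The same inner products occur in van der Corput's lemma. There one averages first in $n$, and obtains a test for the limit to be zero. Here we average first in $h$, and obtain a test for a weak limit to exist.

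\subsection{Absorbing the shift into the system}\label{subs:enlarge}

To recognize $c_\M$ as a correlation sequence in our application, we make $h$ a coordinate of the space. Given a $G$-system $(X,\A,\mu,\tau)$ and an invariant mean $\M$, let $\tilde G$ be the abelian group of all maps $\gamma:\bbZ^r\to G$, and put
\begin{align*}
\tilde X&:=X\times\bbZ^r,\\
\tilde\A&:=\{F:\tilde X\to\bbR\ \hbox{bounded}:\ F(\cdot,h)\in\A\ \hbox{for every }h\},\\
\tilde\mu(F)&:=\M_h\,\mu(F(\cdot,h)),\\
\tilde\tau^\gamma(x,h)&:=(\tau^{\gamma(h)}x,h).
\end{align*}
This is a $\tilde G$-system. Indeed, $\tilde\A$ is an algebra containing the constants, and $\tilde\mu$ is positive and linear with $\tilde\mu(1)=1$. The slice of $F\circ\tilde\tau^\gamma$ at $h$ is $F(\cdot,h)\circ\tau^{\gamma(h)}$, which lies in $\A$ and has the same value under $\mu$ as $F(\cdot,h)$, so $\tilde\tau^\gamma$ preserves both $\tilde\A$ and $\tilde\mu$. We identify $G$ with the constant maps in $\tilde G$, and $\A$ with the functions in $\tilde\A$ that do not depend on $h$.

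If $p(n)=\sum_\alpha n^\alpha g_\alpha$ is a polynomial over $G$, expand $p(n+h)=\sum_\alpha n^\alpha\gamma_\alpha(h)$ by the binomial theorem, and let
\[\tilde p(n):=\sum_\alpha n^\alpha\gamma_\alpha.\]
This is a polynomial over $\tilde G$, and for $f\in\A$ we have
\begin{equation}\label{eq:shift}
(f\circ\tilde\tau^{p(n)})(\cdot,h)=f\circ\tau^{p(n)},\qquad(f\circ\tilde\tau^{\tilde p(n)})(\cdot,h)=f\circ\tau^{p(n+h)}.
\end{equation}

\subsection{The ordering on polynomial families}

We use Bergelson's ordering~\cite{Ber87}, in its natural form for several variables.

\begin{dfn}[Leading form; weight; precedence]
The \textbf{leading form} of a non-constant polynomial is its homogeneous part of highest total degree. The \textbf{weight} of a finite family $P$ is the sequence $(w_j(P))_{j\geq1}$, where $w_j(P)$ is the number of distinct leading forms among the members of $P$ of degree $j$. A family $Q$, possibly over another group, \textbf{precedes} $P$ if for some $e\geq1$ we have $w_e(Q)<w_e(P)$ and $w_j(Q)=w_j(P)$ for all $j>e$.
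\end{dfn}

There are no infinite descending chains. Along such a chain the degrees would be bounded by some $d$, and the tuples $(w_d,\ldots,w_1)$ of non-negative integers would decrease lexicographically for ever.

\begin{lem}\label{lem:PET}
Let $P=(p_1,\ldots,p_k)$ be a non-empty family of non-constant polynomials over $G$, among which $p_1$ has least degree. Then $P$ is preceded by the following family over $\tilde G$:
\[P':=(p_1-p_1,\ \ldots,\ p_k-p_1,\ \tilde p_1-p_1,\ \ldots,\ \tilde p_k-p_1).\]
\end{lem}

\textbf{Proof}\quad Let $e:=\deg p_1$, and let $\lambda_i$ be the leading form of $p_i$. It is also the leading form of $\tilde p_i$, because $(n+h)^\alpha-n^\alpha$ has degree less than $|\alpha|$ in $n$. If $\deg p_i>e$, then $p_i-p_1$ and $\tilde p_i-p_1$ both have leading form $\lambda_i$. If $\deg p_i=e$, then both have degree at most $e$, and their part of degree $e$ is $\lambda_i-\lambda_1$, which vanishes exactly when $\lambda_i=\lambda_1$. Thus $w_j(P')=w_j(P)$ for $j>e$, and $w_e(P')=w_e(P)-1$. \qed

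\subsection{Closing the induction}

\textbf{Proof of Theorem~\ref{thm:scalar}}\quad We induct on the weight, for all abelian groups and all systems at once. Let $c$ be a correlation sequence for a family $P$ in a $G$-system $(X,\A,\mu,\tau)$. If every member of $P$ is constant, then so is $c$.

Otherwise, let $p_1,\ldots,p_k$ be the non-constant members, with $p_1$ of least degree. They form a family of the same weight as $P$. Let $\frH$ be the Hilbert space obtained from $\A$ and the form $\langle f,f'\rangle:=\mu(ff')$ by dividing out the null vectors and completing. Then
\[c(n)=\langle f_0,u(n)\rangle,\qquad u(n):=\prod_{i=1}^k f_i\circ\tau^{p_i(n)},\]
where $f_0\in\A$ is the product of the factors whose polynomials are constant, or $1$ if there are none. The sequence $u$ is bounded in $\frH$.

Let $\M$ be any invariant mean, and form the system of Subsection~\ref{subs:enlarge}. Using~(\ref{eq:shift}), and then the invariance of $\tilde\mu$ under $\tilde\tau^{-p_1(n)}$, we obtain
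\begin{align*}
\M_h\langle u(n),u(n+h)\rangle
&=\tilde\mu\Big(\prod_{i=1}^k(f_i\circ\tilde\tau^{p_i(n)})(f_i\circ\tilde\tau^{\tilde p_i(n)})\Big)\\
&=\tilde\mu\Big(\prod_{i=1}^k(f_i\circ\tilde\tau^{p_i(n)-p_1(n)})(f_i\circ\tilde\tau^{\tilde p_i(n)-p_1(n)})\Big).
\end{align*}
As a function of $n$, this is a correlation sequence for the family $P'$ of Lemma~\ref{lem:PET}. Since $P'$ precedes $P$, it is almost convergent by the inductive hypothesis. Lemma~\ref{lem:hilbert} now shows that $c$ is almost convergent. \qed

This completes the proof of Theorem~\ref{thm:main}.

\section{Further remarks}

Two other known results follow from Theorem~\ref{thm:scalar} by the deduction in Section~\ref{sec:reform}. First, replacing intervals by boxes in $\bbR^r$, and $\bbZ^2$ by $\bbZ^{2r}$, proves Theorem~\ref{thm:main} for polynomial maps $\bbR^r\to\bbR^D$ and boxes whose shortest side tends to infinity. This extension and the one to arbitrary intervals were both raised as questions in~\cite[Section 4]{Aus12}, and both are contained in~\cite{ZK16}.

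Second, omitting the integration over $s$ and $t$ proves the norm convergence of
\[\frac{1}{N}\sum_{n=1}^N\prod_{i=1}^k f_i\circ T^{p_i(n)}\]
for a probability-preserving $\bbZ^D$-action $T$ and polynomials with coefficients in $\bbZ^D$. General polynomial maps $\bbZ\to\bbZ^D$ reduce to this case on splitting $n$ into residue classes modulo a common denominator of their coefficients. This is the abelian case of Walsh's theorem, stated as Conjecture~1.1 in~\cite{Aus12}.

Like Walsh's proof, ours does not describe the limit. The longer arguments of~\cite{Aus12,Aus13} give more in this respect: they produce partially characteristic factors in an extension, and show that the limiting joining is invariant under off-diagonal flows. It would be interesting to see how much of that information can be recovered by comparing invariant means.

\end{document}
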